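# Edge transport in topological insulators with arbitrary ergodic disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider non-interacting lattice fermions on the half-plane, with disorder that is ergodic along the edge. The only condition on its strength is that the bulk gap stays open, and there is no condition on the edge spectrum. For almost every chemical potential in the gap, we prove that the boundary two-point function agrees at large distances with that of finitely many free chiral fermions, dressed by disorder-dependent amplitudes. Their velocities $v_j$ are deterministic, and their chiralities add up to the bulk Hall index. In the Euler scaling the full dynamical response is linear. As the driving frequency tends to zero, it gives the susceptibility $\sum_j 1/(2\pi|v_j|)$ and a quantized conductance. For one edge mode and an arbitrary small bounded perturbation, we obtain pointwise asymptotics with no exceptional energies. These results extend the theorems of Caragiulo, Mastropietro and Porta, which concern one edge mode in a weak, analytic, Diophantine quasi-periodic potential.

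## 1. Introduction

The boundary of a quantum Hall sample conducts, and impurities cannot destroy this conduction [Ha]. The mathematical form of this statement is the bulk-edge duality [SKR, EG]. Among its consequences, a bulk Hall index $\mathcal C$ forces absolutely continuous edge spectrum of multiplicity at least $|\mathcal C|$; see [BW] for a spectral gap, and the recent work [BY] for a mobility gap. Index arguments do not determine the decay of the boundary correlations, or the response of the edge to a potential that varies in space and time. These quantities are expected to be those of chiral relativistic fermions in $1+1$ dimensions.

For translation-invariant edges this expectation has been confirmed by renormalization group methods, also for weak interactions [AMP, MP]. For non-interacting translation-invariant edges, Porta and Singh [PS] derived the Kubo formula from the quantum dynamics.

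The work closest to ours is that of Caragiulo, Mastropietro and Porta [CMP], who went beyond translation invariance. They determined the two-point function, the edge conductance and the edge susceptibility under the following hypotheses: there is a single edge mode, and the disorder is weak, analytic and quasi-periodic, with a Diophantine frequency. Linear response is assumed. They single out the case of several edge modes as an open problem, since the disorder can then scatter one mode into another.

Here we treat any ergodic disorder and any number of edge modes, without a small parameter. Our first result (Theorem 3.1) identifies the large-distance behavior of the two-point function at almost every chemical potential in the bulk gap. Our second result (Theorem 3.3) computes the response of the edge density and current, starting from the Schrödinger equation. Our third result (Theorem 3.5) concerns one edge mode and weak disorder. There we need neither ergodicity nor an exceptional set of energies. We recover the infinite-volume, zero-temperature conclusions of [CMP] as a special case, with the remainder exponent $1+\xi$ improved to $2$.

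The proofs do not use multiscale analysis. The central object is the time average $Q$ of the velocity operator. We show that $Q$ vanishes exactly on the singular subspace, and that each absolutely continuous channel carries unit flux in the direction $\operatorname{sgn}Q$. Differentiation of measures then turns these statements, which are integrated in energy, into statements at the Fermi level.

Several ingredients come from earlier work. Asymptotic velocities have been studied for periodic and quasi-periodic operators [AK, GK]. The use of the mean ergodic theorem for currents is standard in the theory of Drude weights, see e.g. [Do]. The lower bound on spreading is Guarneri's argument [Gu], and Appendix A uses an approximation from [CP, Vo]. A precedent for a scaling limit at almost every energy is the universality theorem of Avila, Last and Simon for scalar ergodic Jacobi matrices [ALS]. Section 6 implements on the lattice the physical idea that disorder acts on a chiral fermion as a gauge transformation, see e.g. [KFP].

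We work directly on the half-plane at zero temperature, whereas the two-point estimates of [CMP] also cover finite cylinders at low temperature. Many-body interactions and mobility gaps are not treated.

Section 2 defines the model, and Section 3 states the results. Section 4 constructs the scaling limit and proves Theorem 3.1. Theorem 3.3 is proved in Section 5, and Theorem 3.5 in Section 6.

## 2. The model

### 2.1 The Hamiltonian and the ground state

Sites are labelled by $x=(x_1,x_2,\sigma)$, with $x_1\in\mathbb Z$, $x_2\in\{1,2,\dots\}$ and $\sigma$ in a finite set. We write $\vec x=(x_1,x_2)$. The position operators are $X_1,X_2$, and $\Pi_n=1(X_1=n)$ projects on a column. A bounded operator is *local* if its kernel vanishes for $\|\vec x-\vec y\|>\sqrt2$.

Let $\mathsf T$ be an invertible, ergodic, measure-preserving map of a probability space $(\Omega,\mathbb P)$. A measurable, uniformly bounded random operator $A$ is *covariant* if $A_{\mathsf T\omega}(x,y)=A_\omega(x+e_1,y+e_1)$.

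**Assumption 1 (Ergodicity).** The one-particle Hamiltonian $H$ is self-adjoint, local and covariant.

**Assumption 2 (Bulk gap).** There are a bounded open interval $\Delta$, a number $R_0$, and uniformly bounded local self-adjoint operators $H^{\rm B}_\omega$ on the full plane with the following properties. The spectrum of $H^{\rm B}_\omega$ does not meet $\Delta$, and $H_\omega(x,y)=H^{\rm B}_\omega(x,y)$ for $x_2,y_2\ge R_0$.

An example is the Haldane model with any random or quasi-periodic potential that leaves the bulk gap open, plus bounded ergodic disorder of arbitrary strength near the edge.

Write $P_D=1_D(H)$. For every compact interval $I\subset\Delta$,
$$\|P_I\delta_x\|\le C_k\,x_2^{-k}\qquad\text{for all }k.\tag{2.1}$$
Indeed, take $1_I\le f\in C_c^\infty(\Delta)$. Polynomials of degree at most $x_2-R_0$ in $H$ and in $H^{\rm B}$ have the same $(x,x)$ entry. They approximate $f$ to any inverse power of the degree, and $f(H^{\rm B})=0$.

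The velocity and the current across a vertical line are
$$J=i[H,X_1],\qquad J_n=i[H,1(X_1>n)],\qquad J=\sum_nJ_n.$$
By (2.1), $P_IJ_n$ is trace class. For functions with square-summable columns we have Green's identity,
$$\langle\varphi,(J_n-J_{n-1})\psi\rangle=i\langle\varphi,\Pi_nH\psi\rangle-i\langle H\varphi,\Pi_n\psi\rangle.\tag{2.2}$$
We use the bulk-edge duality in the form proved in [EG]. Under Assumption 2,
$$2\pi\operatorname{Tr}\big(f(H)J_0\big)=\mathcal C\int f(E)\,dE\qquad\text{for all }f\in C_c^\infty(\Delta).\tag{2.3}$$
Here $\mathcal C\in\mathbb Z$, and $\mathcal C/2\pi$ is the Hall conductance of $H^{\rm B}$, with the matching choice of orientation.

The ground state at chemical potential $\mu$ is quasi-free, with Fermi projection $P=P_{(-\infty,\mu]}$. By Wick's rule, all its Euclidean correlations are determined by the two-point function
$$S(\tau;x,y)=\begin{cases}\big(e^{-\tau(H-\mu)}(1-P)\big)(x,y),&\tau>0,\\ -\big(e^{-\tau(H-\mu)}P\big)(x,y),&\tau\le0.\end{cases}$$

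For Theorem 3.5 only, Assumptions 1 and 2 are replaced by the following one. The condition on $H_0$ is the half-plane form of the spectral hypothesis of [CMP].

**Assumption 3 (One edge mode).** $H=H_0+\lambda W$, where $H_0$ and $W$ are local and self-adjoint, $\lambda$ is real and $\|W\|\le1$. The operator $H_0$ is invariant under translations in $x_1$, with Bloch fibers $\hat H_0(k)$. The number $\mu$ lies in the spectrum of $\hat H_0(k)$ for exactly one $k=k_F$. There it is a simple isolated eigenvalue, with unit eigenvector $\xi$, and $v_0=\langle\xi,\partial_k\hat H_0(k_F)\xi\rangle\ne0$.

### 2.2 Transport

Let $j_{0,\vec x}$ be the projection on the sites at $\vec x$. Let $j_{1,\vec x}$ be uniformly bounded self-adjoint operators, supported within distance $\sqrt2$ of $\vec x$, with $\sum_{x_2}j_{1,\vec x}=J_{x_1}$. The current density of [CMP] is of this type.

Fix a real Schwartz function $V$ on $\mathbb R^2$ and a real $\phi\in C_c^\infty(\mathbb R^2)$. For $0<\theta<1$, $\ell\ge1$, $\eta>0$ and $\nu=0,1$, set
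$$O_\nu=\sum_{\vec x}\phi(\theta x_1,x_2/\ell)\,j_{\nu,\vec x},\qquad H_t=H-\varepsilon e^{\eta t}V(\theta X_1,\theta X_2)\quad(t\le0).$$
Let $\rho(t)$ solve $i\partial_t\rho=[H_t,\rho]$ with $\rho(-\infty)=P$. The *full response* is
$$\chi_\nu(\varepsilon,\eta,\theta,\ell)=\frac\theta\varepsilon\operatorname{Tr}O_\nu\big(\rho(0)-P\big).\tag{2.4}$$
Write $A(t)=e^{itH}Ae^{-itH}$, and abbreviate the operator $V(\theta X_1,\theta X_2)$ to $V$. At $\varepsilon=0$ we define (2.4) by continuity. This gives the Kubo formula studied in [CMP]:
$$\chi_\nu(0,\eta,\theta,\ell)=i\theta\int_{-\infty}^0e^{\eta t}\operatorname{Tr}\big([O_\nu,V(t)]P\big)\,dt.\tag{2.5}$$
Finally, let $\langle V,\phi\rangle_{\rm edge}=\int V(r,0)\phi(r,0)\,dr$.

## 3. Main result

**Theorem 3.1 (Two-point function).** Under Assumptions 1 and 2 there is a deterministic set $\Delta_{\rm reg}\subset\Delta$, of full Lebesgue measure, such that the following holds for $\mu\in\Delta_{\rm reg}$. There are a deterministic integer $N\ge0$ and deterministic nonzero velocities $v_1,\dots,v_N$, with
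$$\sum_{j=1}^N\operatorname{sgn}v_j=\mathcal C.\tag{3.1}$$
There are random solutions $\psi_1,\dots,\psi_N$ of $H\psi_j=\mu\psi_j$, with
$$\langle\psi_i,J_n\psi_j\rangle=\delta_{ij}\operatorname{sgn}v_j,\qquad\lim_{L\to\infty}\frac1L\sum_{n=1}^L\langle\psi_i,\Pi_n\psi_j\rangle=\frac{\delta_{ij}}{|v_j|}.\tag{3.2}$$
The two-point function is
$$S(\tau;x,y)=\frac1{2\pi}\sum_{j=1}^N\frac{\psi_j(x)\overline{\psi_j(y)}}{\tau-i(x_1-y_1)/v_j}+R(\tau;x,y),\tag{3.3}$$
where, for every $y$ and every choice of real numbers $\tau_L$,
$$\lim_{L\to\infty}L\sum_{x:\ |\tau_L|+|x_1-y_1|\ge L}|R(\tau_L;x,y)|^2=0.\tag{3.4}$$
The limits in (3.2) and (3.4) hold in probability.

**Remark 3.2.**

(i) For $|\tau_L|\le L$, the main term of (3.3) has squared norm of order $1/L$ on the region in (3.4). Thus $R$ is subleading, also at equal times.

(ii) $N$ is the multiplicity of the absolutely continuous spectrum at $\mu$. It counts the modes that survive the disorder, and it can be smaller than the number of modes of the clean edge.

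(iii) An exceptional set of energies cannot be avoided. At a non-degenerate extremum of a clean edge band, $\sum_x|S(\tau;x,y)|^2$ decays only as $|\tau|^{-1/2}$, for suitable $y$ and one sign of $\tau$.

**Theorem 3.3 (Transport coefficients).** Suppose that Assumptions 1 and 2 hold.

(i) Let $\mu\in\Delta_{\rm reg}$ and $a,b_0>0$. Then
$$\lim_{\ell\to\infty}\limsup_{\theta\to0}\sup_{|\varepsilon|\le b_0\theta}\mathbb E\big|\chi_\nu(\varepsilon,a\theta,\theta,\ell)-\chi^*_\nu(a)\big|=0,$$
where
$$\chi^*_\nu(a)=\sum_{j=1}^N\frac{v_j^{\,\nu}}{2\pi|v_j|}\int\phi(r,0)\Big[V(r,0)-a\int_0^\infty e^{-as}V(r-v_js,0)\,ds\Big]dr.\tag{3.5}$$
In particular $\chi^*_\nu(a)\to G_\nu\langle V,\phi\rangle_{\rm edge}$ as $a\to0$, with
$$G_0=\sum_{j=1}^N\frac1{2\pi|v_j|},\qquad G_1=\frac{\mathcal C}{2\pi}.$$

(ii) The Kubo conductance is also quantized if $\eta\to0$ is taken first. For each $\theta,\ell$, the limit $\chi_1(0,0^+,\theta,\ell)$ exists for almost every $(\mu,\omega)$, and for every $\delta>0$,
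$$\lim_{\ell\to\infty}\limsup_{\theta\to0}\int_\Delta\mathbb P\Big(\Big|\chi_1(0,0^+,\theta,\ell)-\frac{\mathcal C}{2\pi}\langle V,\phi\rangle_{\rm edge}\Big|>\delta\Big)d\mu=0.$$

**Remark 3.4.** The regime $\varepsilon\sim\eta\sim\theta$ is the Euler scaling of [PS]. The expansion parameter $\varepsilon/\eta$ of the Duhamel series is not small there, yet the limit (3.5) does not depend on it. In this generality we make no claim about the susceptibility with $\eta\to0$ taken first.

**Theorem 3.5 (One edge mode, weak disorder).** Under Assumption 3 there are $\lambda_0,c,C>0$, depending only on $H_0$ and $\mu$, such that the following holds for $|\lambda|<\lambda_0$ and every $W$. There is a solution of $H\psi=\mu\psi$ with
$$|\psi(x)|\le Ce^{-cx_2},\qquad\|\Pi_n\psi\|\ge c,\qquad\langle\psi,J_n\psi\rangle=\operatorname{sgn}v_0.$$
Define the time of flight by $\mathfrak t(0)=0$ and $\mathfrak t(n)-\mathfrak t(n-1)=\operatorname{sgn}(v_0)\|\Pi_n\psi\|^2$. For $|\tau|+|x_1-y_1|\ge1$,
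$$\Big|S(\tau;x,y)-\frac1{2\pi}\,\frac{\psi(x)\overline{\psi(y)}}{\tau-i(\mathfrak t(x_1)-\mathfrak t(y_1))}\Big|\le\frac{Ce^{-c|x_2-y_2|}}{(|\tau|+|x_1-y_1|)^2}.\tag{3.6}$$
Moreover, uniformly in $W$,
$$\begin{aligned}\chi_1(0,0^+,\theta,\ell)&=\frac{\operatorname{sgn}v_0}{2\pi}\langle V,\phi\rangle_{\rm edge}+O(\ell\theta+\ell^{-1}),\\ \chi_0(0,0^+,\theta,\ell)&=\frac\theta{2\pi}\sum_nV(\theta n,0)\phi(\theta n,0)\|\Pi_n\psi\|^2+O(\ell\theta+\ell^{-1}).\end{aligned}\tag{3.7}$$
If $\mathfrak t(n)/n\to1/v$ as $n\to\pm\infty$, the main term in the second line converges to $\langle V,\phi\rangle_{\rm edge}/(2\pi|v|)$ as $\theta\to0$. Such a $v$ exists for every $W$ that is almost periodic in $x_1$, and almost surely for covariant $W$.

**Remark 3.6.** Liouville frequencies, several frequencies and Anderson disorder are all allowed. For the potentials of [CMP], we show in Section 6.4 that $\psi(x)=e^{ik_F(\lambda)x_1}Z(x)$ with $Z$ quasi-periodic, and that $\mathfrak t(n)=n/v+O(1)$. Then (3.6) is their asymptotic formula with remainder exponent $2$. Equation (3.7) gives their transport coefficients, in their order of limits.

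### 3.1 Sketch of the proof

Introduce the macroscopic variables $\mathsf x=\theta X_1$ and $\mathsf h=(H-\mu)/\theta$. Consider states on which both are bounded. We show that on these states $Q$ asymptotically commutes with $\mathsf x$, and that the dynamics is free motion, $\mathsf x\mapsto\mathsf x+sQ$. The low-energy states therefore split into channels, labelled by the eigenvalues of $Q$ at the Fermi level. Singular spectrum may be present. It has $Q=0$, so it does not move and does not respond.

For Theorem 3.1, we compare a wave packet in the $j$-th channel with a slow modulation of the solution $\psi_j$. Their overlap is computed from the eigenvalue equation, and their norms from the ergodic theorem. The three numbers agree, so the two vectors are asymptotically equal.

For Theorem 3.3, we write $P$ as a Fermi function at temperature $K\theta$, plus a remainder concentrated at $\mu$. The remainder contributes the trace of a commutator, which vanishes in the scaling limit. The Fermi function can be expanded to first order, with an error $O(1/K)$. The first-order term gives (3.5).

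For Theorem 3.5, we treat the increments of the phase of $\psi$ as unknowns. The linearized equation then has no small divisors, and the implicit function theorem applies.

## 4. Scaling analysis

In Sections 4 and 5 we fix a compact interval $I\subset\Delta$. Countably many such intervals exhaust $\Delta$. For covariant operators let
$$\mathcal T(A)=\mathbb E\operatorname{Tr}\Pi_0A\Pi_0,\qquad\|A\|_2^2=\mathcal T(A^*A).$$
By stationarity, $\|A^*\|_2=\|A\|_2$, and $\mathcal T(AB)=\mathcal T(BA)$ when $\|A\|_2$ and $\|B\|_2$ are finite. Also $\|AB\|_2\le\|A\|\|B\|_2$, where $\|A\|$ is the supremum over $\omega$ of the operator norm.

### 4.1 The asymptotic velocity

Let $\bar J_t=t^{-1}\int_0^tJ(t')\,dt'$, so that $X_1(t)=X_1+t\bar J_t$. Split $P_I=P_{\rm ac}+P_{\rm s}$ into its absolutely continuous and singular parts. These projections are measurable [CL, Chapter V], hence covariant. For fixed $\omega$, diagonalize $H$ on
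$$\operatorname{Ran}P_{\rm ac}=\int_I^\oplus\mathfrak k_E\,dE.$$
Write $u(E)$ for the components of $P_{\rm ac}u$, and set
$$\mathcal J(E)=\sum_{x,y}J_0(x,y)\,|\delta_x(E)\rangle\langle\delta_y(E)|.$$
By (2.1), the trace norm of $\mathcal J(E)$ is integrable over $I$.

**Proposition 4.1 (Channels).**

(i) There is a covariant self-adjoint $Q=QP_I$, commuting with $H$, such that $\|Q\|\le\|J\|$ and $\|\bar J_tP_I-Q\|_2\to0$ as $|t|\to\infty$.

(ii) Almost surely, $QP_{\rm s}=0$ and $Q$ is injective on $\operatorname{Ran}P_{\rm ac}$.

(iii) Almost surely, for almost every $E\in I$, the space $\mathfrak k_E$ is finite dimensional and
$$2\pi\mathcal J(E)=\operatorname{sgn}Q(E).\tag{4.1}$$
The eigenvalues $v_j(E)$ of $Q(E)$ are deterministic and satisfy (3.1). For bounded Borel functions $\gamma$,
$$\mathcal T\big(\gamma(H,Q)P_{\rm ac}\big)=\frac1{2\pi}\int_I\sum_j\frac{\gamma(E,v_j(E))}{|v_j(E)|}\,dE.\tag{4.2}$$

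*Proof.* **Existence.** By (2.1), $\|JP_I\|_2<\infty$. The maps $A\mapsto A(t)$ form a continuous unitary group for the norm $\|\cdot\|_2$. By von Neumann's ergodic theorem, $\bar J_tP_I$ converges to the orthogonal projection of $JP_I$ on the invariant vectors. The averages are bounded by $\|J\|$, so along a subsequence they converge strongly, almost surely. The limit is thus a bounded covariant operator $Q=QP_I$ that commutes with $H$. It is self-adjoint because it is also the limit of $P_I\bar J_tP_I$.

**The singular subspace.** Let $B=BP_I$ be covariant and commute with $H$. Since $B^*$ is an invariant vector,
$$\mathcal T(BQ)=\mathcal T(BJP_I)=\mathcal T(BJ)=\mathbb E\operatorname{Tr}(BJ_0).\tag{4.3}$$
In the last step we translated the bonds between columns $-1$ and $0$ by one unit.

The operator $P_{\rm s}BJ_0P_{\rm s}=i[H,P_{\rm s}B1(X_1>0)P_{\rm s}]$ is a trace class commutator on the singular subspace. By Lemma A.1,
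$$\operatorname{Tr}(BP_{\rm s}J_0)=0.\tag{4.4}$$
Taking $B=QP_{\rm s}$ in (4.3) gives $\|QP_{\rm s}\|_2=0$.

**Ballistic motion.** By (i), $\int_{-1}^1\|\bar J_{st}P_I-Q\|_2^2\,ds\to0$ as $t\to\infty$. Choose $t_n\to\infty$ that makes these numbers summable. For almost every $(\omega,s)$, we then have $\bar J_tP_I\to Q$ strongly along $t=st_n$.

Let $u\in\operatorname{Ran}P_I$, $z\notin\mathbb R$ and $w=(Q-z)^{-1}u$. For finitely supported $w'$,
$$\limsup\|(X_1(t)/t-z)w'-u\|\le(\|J\|+|z|)\|w-w'\|.$$
Hence $(X_1(t)/t-z)^{-1}u\to w$. So the spectral measure of $X_1(t)/t$ in the state $u$ converges weakly to that of $Q$, along $t=st_n$.

**The absolutely continuous subspace.** Let $u\in\operatorname{Ran}P_{\rm ac}$ have $\sup_E\|u(E)\|<\infty$, and put $u_t=e^{-itH}u$. By Plancherel's theorem,
$$\int_{\mathbb R}\overline{u_t(x)}u_t(y)\,dt=2\pi\int_I\langle u(E),\delta_x(E)\rangle\langle\delta_y(E),u(E)\rangle\,dE.\tag{4.5}$$
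In particular $\int|u_t(x)|^2dt\le C_u\|P_I\delta_x\|^2$. Summing with (2.1), for $\delta>0$,
$$\int_0^1\big\|1(|X_1|\le\delta t_n)\,u_{st_n}\big\|^2ds\le C_u(\delta+1/t_n).$$
If $Qu=0$, the left side tends to $\|u\|^2$ by the previous paragraph. Since $\delta$ is arbitrary, $u=0$. The kernel of $Q$ is invariant under the spectral projections of $H$, so the restriction to bounded $\|u(E)\|$ loses nothing. This proves (ii).

The spectral measure of $Q$ in the state $u$ therefore has no atom at $0$. Thus $\langle u_t,1(X_1>0)u_t\rangle\to\langle u,1(\pm Q>0)u\rangle$ along suitable sequences $t\to\pm\infty$. The derivative of the left side is $\langle u_t,J_0u_t\rangle$, which is integrable by (4.5) and (2.1). Integrating it,
$$\langle u,\operatorname{sgn}(Q)u\rangle=2\pi\int_I\langle u(E),\mathcal J(E)u(E)\rangle\,dE.$$
This gives (4.1). So $\operatorname{sgn}Q(E)$ is both unitary and trace class, and $\dim\mathfrak k_E<\infty$.

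**Conclusion.** By (4.1) and (4.4),
$$2\pi\operatorname{Tr}\big(\gamma(H,Q)P_IJ_0\big)=\int_I\sum_j\gamma(E,v_j(E))\operatorname{sgn}v_j(E)\,dE.\tag{4.6}$$
The left side is measurable in $\omega$. The right side is a unitary invariant of the pair $(H,Q)$, so it is $\mathsf T$-invariant and hence almost surely constant. Using countably many $\gamma$, we see that the $v_j(E)$ are deterministic. Comparison with (2.3) gives (3.1).

For (4.2), apply (4.3) and (4.6) to $\gamma(E,v)v^{-1}1(|v|>\delta)$ with $\gamma\ge0$, and let $\delta\to0$. ∎

### 4.2 Regular energies

Choose times $T_k$ with $\sum_k\|\bar J_{T_k}P_I-Q\|_2^2<\infty$. Define finite measures on $I$ by
$$\mathsf n(D)=\|P_D\|_2^2,\qquad\mathsf m_k(D)=\|(\bar J_{T_k}-Q)P_D\|_2^2+\|1(X_2>k)P_D\|_2^2.$$
For $k\ge0$, wherever the derivatives exist, let
$$\Gamma^{(k)}_E(x,y)=2\pi\frac d{dE}\langle\delta_x,Q^kP_{(-\infty,E]}\delta_y\rangle,\qquad D_k(E)=\sum_{x:\,x_1=0}\Gamma^{(k)}_E(x,x).$$

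**Lemma 4.2.** Almost every $\mu$ in the interior of $I$ has the following properties, with $v_j=v_j(\mu)$.

- **(R1)** The distribution functions of $\mathsf n$ and of every $\mathsf m_k$ are differentiable at $\mu$, and $\mathsf m_k'(\mu)\to0$ as $k\to\infty$.
- **(R2)** Equation (3.1) holds. Almost surely there are linearly independent solutions $\psi_j$ of $H\psi_j=\mu\psi_j$ that satisfy the first identity in (3.2), and $\Gamma^{(k)}_\mu(x,y)=\sum_jv_j^k\psi_j(x)\overline{\psi_j(y)}$ for all $k,x,y$.
- **(R3)** For all $k$, $\mu$ is a Lebesgue point of $D_k\in L^1(I;L^1(\Omega))$, and $\mathbb ED_k(\mu)=\sum_jv_j^k/|v_j|$.

*Proof.* We have $\int_I\sum_k\mathsf m_k'\le\sum_k\mathsf m_k(I)<\infty$, which gives (R1). Property (R3) follows from (4.2) and the Lebesgue differentiation theorem for Bochner integrals.

For (R2), fix $\omega$. Take an orthonormal eigenbasis $\mathbf e_j(E)$ of $Q(E)$, and set $\psi_j(x)=\sqrt{2\pi}\langle\delta_x(E),\mathbf e_j(E)\rangle$. For almost every $E$, the formula for $\Gamma^{(k)}_E$ holds by differentiation of measures. The eigenvalue equation follows from $(H\delta_x)(E)=E\delta_x(E)$. The $\psi_j$ are independent because the vectors $\delta_x(E)$ span $\mathfrak k_E$. Their columns are square-summable by (2.1). The flux identity follows from (4.1) and (2.2).

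To exchange the quantifiers on $E$ and $\omega$, we check measurability. The kernels $\Gamma^{(k)}_E$ are jointly measurable. They determine the kernels $\sum_{j:v_j=v}\psi_j(x)\overline{\psi_j(y)}$ through a Vandermonde system. In terms of the latter, (R2) consists of countably many identities, positivity conditions and rank conditions. So Fubini's theorem applies. A Cholesky factorization gives a measurable choice of the $\psi_j$. ∎

These energies form $\Delta_{\rm reg}$, and we fix one of them. We will use the ergodic theorem in the following form. Let $D\in L^1(\Omega)$, and let $w$ be piecewise continuous with $|w(r)|\le C(1+|r|)^{-3/2}$. Then
$$\theta\sum_nw(\theta n)\,D\circ\mathsf T^n\to\mathbb E(D)\int w\qquad\text{in }L^1(\Omega).\tag{4.7}$$
For step functions this is the mean ergodic theorem, and the general case follows by approximation.

### 4.3 Operators at low energy

Set
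$$\mathsf x=\theta X_1,\qquad\mathsf h=(H-\mu)/\theta,\qquad\mathsf E_M=1(|\mathsf h|\le M),\qquad\mathsf F_M=1(|\mathsf x|\le M).$$
Note that $i[\mathsf h,\mathsf x]=J$. A *family* is a $\theta$-dependent random operator, bounded uniformly in $\theta$ and $\omega$. Let
$$[\![Z]\!]=\limsup_{\theta\to0}\big(\mathbb E\|Z\|_{\rm HS}^2\big)^{1/2}.$$

**Definition 4.3.**

- A family $Z$ is *tight* if $[\![Z]\!]<\infty$ and $[\![(1-\mathsf E_M)Z]\!]+[\![(1-\mathsf F_M)Z]\!]\to0$ as $M\to\infty$.
- A family $A$ is *slow* if $AZ$ is tight for every tight $Z$.
- We write $A\simeq A'$ if $[\![(A-A')Z]\!]=0$ for every tight $Z$.
- $\mathscr S$ is the $*$-algebra of families $A$ for which $[\mathsf h,A]$ and $[\mathsf x,A]$ are uniformly bounded.

Slow families form an algebra, closed under uniform limits. The relation $\simeq$ is preserved by left multiplication by any family, and by right multiplication by a slow family. By dominated convergence, it is also preserved by absolutely convergent sums and integrals.

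Writing $1=\mathsf E_M\mathsf F_M+(1-\mathsf E_M)+\mathsf E_M(1-\mathsf F_M)$ gives
$$[\![AZ]\!]\le\|Z\|\,[\![A\mathsf E_M\mathsf F_M]\!]+\|A\|\big([\![(1-\mathsf E_M)Z]\!]+[\![(1-\mathsf F_M)Z]\!]\big).\tag{4.8}$$
For covariant $A$,
$$\mathbb E\|Aw(\mathsf x)\|_{\rm HS}^2=\mathbb E\|w(\mathsf x)A\|_{\rm HS}^2=\|A\|_2^2\sum_n|w(\theta n)|^2.\tag{4.9}$$

We also need a commutator bound. Suppose that $f$ is supported in $[-M,M]$ and that $|f^{(k)}|\le C_kM^{-k}$ for all $k$. Then
$$\|[\mathsf x,f(\mathsf h)]\|\le C/M,\qquad\|[\mathsf x,f(\mathsf h)]\|_2\le C\sqrt{\theta/M},\tag{4.10}$$
where the second bound requires $[\mu-2M\theta,\mu+2M\theta]\subset I$. The first follows from $\|[\mathsf x,e^{is\mathsf h}]\|\le|s|\|J\|$ by Fourier transform. For the second, write $f=f_1f$ with a smooth cutoff $f_1$ supported in $[-2M,2M]$. Then use the Leibniz rule and $\|\mathsf E_{2M}\|_2^2\le CM\theta$, which holds by (R1).

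Let $\mathscr F$ be the class of bounded, exponentially decaying functions with finitely many discontinuities.

**Proposition 4.4 (Free motion).**

(a) The family $f(\mathsf h)P_Iw(\mathsf x)$ is tight if $f\in\mathscr F$ and $w$ is piecewise continuous with $|w(r)|\le C/(1+|r|)$.

(b) For tight $Z$, both $[\![(\bar J_{T_k}-Q)Z]\!]$ and $[\![1(X_2>k)Z]\!]$ tend to $0$ as $k\to\infty$.

(c) The operator $Q$ and the elements of $\mathscr S$ are slow. For real $p,s$,
$$[Q,e^{ip\mathsf x}]\simeq0,\qquad e^{is\mathsf h}e^{ip\mathsf x}e^{-is\mathsf h}\simeq e^{ip\mathsf x}e^{ipsQ}.\tag{4.11}$$

(d) For tight $Z,Z'$, we have $\mathbb E|\operatorname{Tr}Z'^*(J-Q)Z|\to0$ as $\theta\to0$.

*Proof.* (a) By (4.9) and (R1), the squared seminorm of this family is $\mathsf n'(\mu)\|f\|_{L^2}^2\|w\|_{L^2}^2$. By approximation we may assume that $f\in C_c^\infty$ and that $w$ has compact support. For $Z=f(\mathsf h)w(\mathsf x)$, we then have $(1-\mathsf E_M)Z=0$ for large $M$. Moreover
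$$\mathsf xZ=[\mathsf x,f(\mathsf h)]w(\mathsf x)+f(\mathsf h)\,\mathsf xw(\mathsf x)$$
has finite seminorm, by (4.9) and (4.10). Hence $[\![(1-\mathsf F_M)Z]\!]\le C/M$.

(b) For either choice of $A$, (4.9) gives $[\![A\mathsf E_M\mathsf F_M]\!]^2\le4M^2\mathsf m_k'(\mu)$. Now use (4.8) and (R1).

(c) If $A\in\mathscr S$, then
$$\|(1-\mathsf E_{M'})A\mathsf E_M\|\le\|\mathsf hA\mathsf E_M\|/M'\le C(1+M)/M'.$$
The same holds with $\mathsf F$ in place of $\mathsf E$, so $A$ is slow. In particular $e^{ip\mathsf x}$ and $e^{is\mathsf h}$ are slow.

The operator $Q$ commutes with $\mathsf E_M$. By (b), it is approximated on tight families by $\bar J_{T_k}$, and $\|[\mathsf x,\bar J_{T_k}]\|\le C_k\theta$. It follows that $Q$ is slow and that $[Q,e^{ip\mathsf x}]\simeq0$.

Next, $\bar J_t$ differs from the time average of $\bar J_{T_k}$ over $[0,t]$ by $O(T_k/|t|)$ in norm. Since $Q$ and $\mathsf E_M$ are invariant,
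$$\|(\bar J_t-Q)\mathsf E_M\|_2\le\|(\bar J_{T_k}-Q)\mathsf E_M\|_2+C\,T_k|t|^{-1}\|\mathsf E_M\|_2.$$
Take $t=s/\theta$ with $s\ne0$. By (4.8), (4.9) and (R1), we get $\bar J_{s/\theta}\simeq Q$.

Put $\mathsf x_s=e^{is\mathsf h}\mathsf xe^{-is\mathsf h}=\mathsf x+s\bar J_{s/\theta}$. Duhamel's formula gives
$$e^{ip\mathsf x}e^{ipsQ}-e^{ip\mathsf x_s}=is\int_0^pe^{i(p-p')\mathsf x_s}\big(e^{ip'\mathsf x}Q-\bar J_{s/\theta}e^{ip'\mathsf x}\big)e^{ip'sQ}\,dp'\simeq0.$$

(d) We have $\|\mathsf E_M(J-\bar J_{T_k})\mathsf E_M\|\le CMT_k\theta$. By tightness, $\mathbb E|\operatorname{Tr}Z'^*(J-\bar J_{T_k})Z|\to0$ for each $k$. Now apply (b). ∎

### 4.4 The two-point function: proof of Theorem 3.1

For random vectors, $u\approx u'$ means that $\|u-u'\|\to0$ in probability as $\theta\to0$. Our Fourier conventions are
$$w(r)=\int\hat w(p)e^{ipr}dp,\qquad\check f(r)=\frac1{2\pi}\int f(q)e^{iqr}dq.$$
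Let $\mathscr B$ be the algebra of functions $w$ with $\hat w\in C_c^\infty$.

**Wave packets.** By (R2), almost surely and for all finitely supported $d,d'$,
$$\theta^{-1}\langle d,F(\mathsf h,Q)d'\rangle\to\frac1{2\pi}\sum_j\langle d,\psi_j\rangle\langle\psi_j,d'\rangle\int F(q,v_j)\,dq.\tag{4.12}$$
Here $F\in C_c(\mathbb R^2)$, or $F(q,v)=f(q)$ with $f\in\mathscr F$. Indeed, (R2) gives this when $F$ is the indicator of an interval in $q$ times a polynomial in $v$. For $d=d'$ the measures are positive, and they give mass at most $CM$ to $|q|\le M$. Approximation and polarization give the general case.

By linear independence, we can choose finitely supported random vectors $d_j$ with $\langle\psi_i,d_j\rangle=\delta_{ij}$. For $w\in\mathscr B$, define
$$f_{j,w}(q)=\frac{2\pi}{|v_j|}\hat w(q/v_j),\qquad u_j[w]=\theta^{-1/2}f_{j,w}(\mathsf h)d_j.$$
By (4.12),
$$\langle u_i[w],u_j[w']\rangle\to\frac{\delta_{ij}}{|v_j|}\langle w,w'\rangle_{L^2}.\tag{4.13}$$

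We claim that
$$w(\mathsf x)\,u_j[w']\approx u_j[ww'].\tag{4.14}$$
Let $f=f_{j,w'}$, and consider the covariant operator
$$A_p=e^{ip\mathsf x}f(\mathsf h)e^{-ip\mathsf x}-f(\mathsf h-pQ).$$
By (4.11), $e^{ip\mathsf x}e^{is\mathsf h}e^{-ip\mathsf x}\simeq e^{is(\mathsf h-pQ)}$. Hence $A_p\simeq0$. Testing on $\mathsf E_M\mathsf F_1$ gives $\|A_p\mathsf E_M\|_2=o(\sqrt\theta)$.

For large $M$ we have $f(\mathsf h-pQ)(1-\mathsf E_M)=0$. Since $\|e^{ip\mathsf x}\mathsf he^{-ip\mathsf x}-\mathsf h\|\le|p|\|J\|$,
$$\|A_p(1-\mathsf E_M)\|_2\le M^{-1}\|e^{ip\mathsf x}f(\mathsf h)e^{-ip\mathsf x}\mathsf h\|_2\le C_p\sqrt\theta/M.$$
Thus $\theta^{-1/2}\|A_p\|_2\to0$, and this quantity is bounded for $p$ in compact sets. Apply $A_p$ to $\delta_y$, use $e^{ip\mathsf x}\delta_y=(1+O(\theta))\delta_y$, and integrate against $\hat w$. We obtain
$$\theta^{-1/2}w(\mathsf x)f(\mathsf h)\delta_y\approx\theta^{-1/2}F(\mathsf h,Q)\delta_y,\qquad F(q,v)=\int\hat w(p)f(q-pv)\,dp.$$
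By linearity the same holds with $d_j$ in place of $\delta_y$. By (4.12), $F(\mathsf h,Q)d_j$ may then be replaced by $F(\mathsf h,v_j)d_j$. Since $F(\cdot,v_j)=f_{j,ww'}$, this proves (4.14).

**Comparison with the exact solutions.** By (R3) and (4.7),
$$\sum_j\big\|\sqrt\theta\,w(\mathsf x)\psi_j\big\|^2\to\|w\|_{L^2}^2\sum_j\frac1{|v_j|}\qquad\text{in }L^1(\Omega),\tag{4.15}$$
for piecewise continuous $w$ with $|w(r)|\le C(1+|r|)^{-3/4}$.

The power series of the exponential gives $\langle\psi_j,e^{-itH}d_j\rangle=e^{-it\mu}$. We may integrate this against a Schwartz function of $t$, because $(1+|X_1|)^{-1}\psi_j\in\ell^2$ and $\|X_1e^{-itH}d_j\|\le C(1+|t|)$. Hence, exactly,
$$\langle\sqrt\theta\,\psi_j,u_j[w]\rangle=f_{j,w}(0)=\frac1{|v_j|}\int w.\tag{4.16}$$

Fix $w\in\mathscr B$ and let $\varrho=\bar w(\mathsf x)u_j[w]-u_j[|w|^2]$. Then $\varrho\approx0$ by (4.14), and $\|\mathsf x\varrho\|$ is bounded in probability by (4.10). By Hölder's inequality, $(1+|\mathsf x|)^{3/4}\varrho\approx0$. Together with (4.15), this gives $\langle\sqrt\theta\psi_j,\varrho\rangle\to0$. So (4.16) implies, in probability,
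$$\langle\sqrt\theta\,w(\mathsf x)\psi_j,u_j[w]\rangle\to\|w\|_{L^2}^2/|v_j|.$$
Combining this with (4.13) and (4.15),
$$\sum_j\big\|\sqrt\theta\,w(\mathsf x)\psi_j-u_j[w]\big\|^2\to(1-2+1)\,\|w\|_{L^2}^2\sum_j\frac1{|v_j|}=0.\tag{4.17}$$
The second identity in (3.2) follows from (4.13) and (4.17). To see this, approximate $1_{(0,1]}$ in $L^2$ by elements of $\mathscr B$, and control the error by (4.15).

The vector $\delta_y-\sum_j\overline{\psi_j(y)}d_j$ is orthogonal to every $\psi_i$. Therefore (4.12) and (4.17) give, for $f\in C_c^\infty$,
$$\theta^{-1/2}f(\mathsf h)\delta_y\approx\sqrt\theta\sum_j\overline{\psi_j(y)}\,\check f(\mathsf x/v_j)\,\psi_j.\tag{4.18}$$
By (4.12) and (4.15), both sides are asymptotically bounded by a multiple of $\|f\|_{L^2}$. So (4.18) extends to compactly supported, piecewise $C^1$ functions $f$, for which $|\check f(r)|\le C/(1+|r|)$.

**Conclusion.** By stationarity, assume $y_1=0$. Put $\theta=1/\max(L,|\tau_L|)$ and $s=\theta\tau_L$. The region in (3.4) is then $|s|+|\mathsf x|\ge1$. Passing to subsequences, we may assume that $s\to s_*$, and that either all $\tau_L>0$ or all $\tau_L\le0$. We treat the first case; the second is its mirror image in energy.

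Now $S(\tau_L;\cdot,y)=f_s(\mathsf h)\delta_y$, where
$$f_s(q)=1(q>0)e^{-sq},\qquad\check f_s(r)=\frac1{2\pi(s-ir)}.$$
So it suffices to prove (4.18) for $f_s$, restricted to this region.

Let $\zeta$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Split $f_s=f_s^<+f_s^>$, with $f_s^<(q)=f_s(q)\zeta(q/K)$. For fixed $K$, the functions $f_s^<$ have a common compact support and converge to $f_{s_*}^<$ in total variation. Hence (4.18) holds for $f_s^<$.

The function $f_s^>$ is supported in $q\ge K$. Uniformly in $s$, it satisfies $|\partial^kf_s^>|\le C_kq^{-k}$ and $s|f_s^>|\le C/q$. Decompose it dyadically. Apply the second bound in (4.10) up to a scale $c/\theta$, and the first bound to the remaining piece, cut off beyond the spectrum. Since $\mathsf x\delta_y=0$,
$$\Big(\theta^{-1}\,\mathbb E\big\|(s+|\mathsf x|)f_s^>(\mathsf h)\delta_y\big\|^2\Big)^{1/2}\le C\sum_{k\ge0}(2^kK)^{-1/2}+C\sqrt\theta\le CK^{-1/2}+C\sqrt\theta.$$
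Also $s^2\|f_s^>\|_{L^1}+\|\partial^2f_s^>\|_{L^1}\le C/K$, so
$$|\check f_s^>(r)|\le CK^{-1}(s+|r|)^{-2}.$$
On the region $s+|\mathsf x|\ge1$, both sides of (4.18) for $f^>_s$ are therefore small in probability when $K$ is large. Letting $\theta\to0$ and then $K\to\infty$ proves (3.4). ∎

## 5. Transport coefficients

For Theorem 3.3(i), let $\eta=a\theta$ and $\varepsilon=b\theta$. By a diagonal argument, it suffices to prove $\chi_\nu\to\chi_\nu^*(a)$ in $L^1(\Omega)$ for arbitrary choices
$$b=b(\theta)\in[-b_0,b_0],\qquad\ell=\ell(\theta)\to\infty,\qquad\ell\le\theta^{-1/2}.$$
Formulas containing $b^{-1}$ are read by continuity at $b=0$.

Write $O=O_\nu$. Then $\|O\|\le C$ and $O=\Theta O\Theta$, where $\Theta$ is the indicator of a box $|x_1|\le C_0/\theta$, $x_2\le C_0\ell$.

### 5.1 The evolved state

Let $V_s=e^{is\mathsf h}Ve^{-is\mathsf h}$. Define unitaries $\mathcal U_s$, for $s\le0$, by
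$$\partial_s\mathcal U_s=-ibe^{as}\,\mathcal U_sV_s,\qquad\mathcal U_0=1.$$
With $\mathcal U=\mathcal U_{-\infty}$, we have $\rho(0)=\mathcal UP\mathcal U^*$. For any bounded $A$,
$$\partial_s(\mathcal U_sA\mathcal U_s^*)=-ibe^{as}\,\mathcal U_s[V_s,A]\,\mathcal U_s^*.\tag{5.1}$$
Take $A=\mathsf h$. Since $\partial_s(\mathcal U_sV_s\mathcal U_s^*)=\mathcal U_s\,i[\mathsf h,V_s]\,\mathcal U_s^*$, an integration by parts gives
$$\mathcal U\mathsf h\,\mathcal U^*=\mathsf h+bB,\qquad B=-V+a\int_{-\infty}^0e^{as}\,\mathcal U_sV_s\mathcal U_s^*\,ds.\tag{5.2}$$
We have $\|[\mathsf h,V_s]\|\le C$ and $\|[\mathsf x,V_s]\|\le C|s|$. By Duhamel's formula, $\mathcal U_s\in\mathscr S$ uniformly in $s$. Hence $B\in\mathscr S$.

Proposition 4.4(b) lets us restrict to a fixed strip $X_2\le k$. It gives $V\simeq V(\mathsf x,0)$ and $O\simeq\phi(\mathsf x,0)J^\nu$. Let $O^\circ=\phi(\mathsf x,0)Q^\nu$. By Proposition 4.4(d),
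$$\mathbb E\,|\operatorname{Tr}Z'^*(O-O^\circ)Z|\to0\qquad\text{for tight }Z,Z'.\tag{5.3}$$

Let $\hat V$ be the Fourier transform of $V(\cdot,0)$. By (4.11),
$$V_s\simeq\int\hat V(p)\,e^{ip\mathsf x}e^{ipsQ}\,dp.$$
Therefore $O^\circ$ and all the $V_s$ commute with one another, up to $\simeq$. By (5.1), conjugation by $\mathcal U_s$ or $\mathcal U_s^*$ leaves each of them unchanged, up to $\simeq$. We conclude that
$$[\,\mathcal U_s^*O^\circ\mathcal U_s,V_s]\simeq0,\qquad O^\circ B\simeq-\int\hat V(p)\,\phi(\mathsf x,0)e^{ip\mathsf x}\,\frac{ipQ^{\nu+1}}{a+ipQ}\,dp.\tag{5.4}$$

### 5.2 Traces at the Fermi level

For real $f\in\mathscr F$, write $f=f_1f_2$ with real $f_i\in\mathscr F$. The families $Y_i=f_i(\mathsf h)P_I\mathsf F_M$ are tight. We denote by $\mathfrak e$ any random error with $\lim_{M\to\infty}\limsup_{\theta\to0}\mathbb E|\mathfrak e|=0$.

**Lemma 5.1.**

(a) For $A,A'\in\mathscr S$,
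$$\operatorname{Tr}\big(OAf(\mathsf h)A'\big)=\operatorname{Tr}\big(Y_2^*A'OAY_1\big)+\mathfrak e.$$

(b) For $w\in C_c(\mathbb R)$ and continuous $\gamma$ with $\gamma(0)=0$,
$$\operatorname{Tr}\big(Y_2^*w(\mathsf x)\gamma(Q)Y_1\big)=\Big(\int f\Big)\Big(\int w\Big)\sum_j\frac{\gamma(v_j)}{2\pi|v_j|}+\mathfrak e.$$

*Proof.* (a) We may insert $P_I$ next to $f(\mathsf h)$, since $\|f(\mathsf h)(1-P_I)\|\le Ce^{-c/\theta}$ and $\operatorname{Tr}|O|\le C\ell/\theta$. The difference of the two traces is then
$$\operatorname{Tr}\Big(O\cdot\mathsf F_{C_0}Af_1(\mathsf h)P_I(1-\mathsf F_M)\cdot(1-\mathsf F_M)f_2(\mathsf h)P_IA'\mathsf F_{C_0}\Big).$$
The family $(\mathsf x+i)A'\mathsf F_{C_0}$ is bounded, and $f_2(\mathsf h)P_I(\mathsf x+i)^{-1}$ is tight. So the seminorm of the last factor tends to $0$ as $M\to\infty$. The same argument applies to the adjoint of the middle factor.

(b) The trace equals $\operatorname{Tr}(w(\mathsf x)\gamma(Q)f(\mathsf h)P_I)+\mathfrak e$. Indeed, let $w$ be supported in $[-M_0,M_0]$. The difference is controlled by
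$$[\![(1-\mathsf F_M)f_2(\mathsf h)P_I\mathsf F_{M_0}]\!]\cdot[\![w(\mathsf x)\gamma(Q)f_1(\mathsf h)P_I]\!].$$
The first factor tends to $0$, and the second is finite by (4.9).

By (4.9), the $L^1(\Omega)$ norm of the new trace is at most $C\sup_{|v|\le\|J\|}|\gamma(v)|$. So it suffices to treat $\gamma(v)=v^k$ with $k\ge1$. Since $QP_{\rm s}=0$, the trace is then
$$\theta\sum_nw(\theta n)\Big[\frac1{2\pi\theta}\int_If\Big(\frac{E-\mu}\theta\Big)D_k(E)\,dE\Big]\circ\mathsf T^n.$$
By (R3), the bracket converges in $L^1(\Omega)$ to $(2\pi)^{-1}D_k(\mu)\int f$. Now apply (4.7). ∎

### 5.3 Proof of Theorem 3.3(i)

Fix $K\ge1$. Write $P=g(\mathsf h)+f(\mathsf h)$, with $g(q)=(1+e^{q/K})^{-1}$ and $f\in\mathscr F$. By (5.1) and (5.2),
$$\chi_\nu=b^{-1}\operatorname{Tr}O\big(g(\mathsf h+bB)-g(\mathsf h)\big)+i\int_{-\infty}^0e^{as}\operatorname{Tr}\big(O\,\mathcal U_s[V_s,f(\mathsf h)]\,\mathcal U_s^*\big)\,ds.\tag{5.5}$$

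**The commutator term.** Apply Lemma 5.1(a) to both terms of the commutator. The trace under the integral becomes
$$\operatorname{Tr}\big(Y_2^*[\,\mathcal U_s^*O\,\mathcal U_s,V_s]Y_1\big)+\mathfrak e.$$
By (5.3) and (5.4), it tends to $0$ in $L^1(\Omega)$. The factorization in the proof of Lemma 5.1(a) bounds its $L^1(\Omega)$ norm by $C_K(1+|s|)$. Hence the integral in (5.5) tends to $0$.

**The smooth term.** We use the Matsubara expansion
$$g(q)=\tfrac12-K\sum_{k_0\in\pi K(2\mathbb Z+1)}\frac1{q-ik_0},$$
summed symmetrically. Let $G=(\mathsf h-ik_0)^{-1}$ and $\tilde G=(\mathsf h+bB-ik_0)^{-1}$. The resolvent identity and $GB=BG-G[\mathsf h,B]G$ give
$$b^{-1}\big(g(\mathsf h+bB)-g(\mathsf h)\big)=Bg'(\mathsf h)-K\sum_{k_0}G\big([\mathsf h,B]G+bB\tilde GB\big)G.\tag{5.6}$$
The operator in the last parentheses has norm at most $C/|k_0|$. Separate the energies inside and outside $I$, and use $\mathsf n([\mu-r,\mu+r])\le Cr$. This gives
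$$\mathbb E\|\Theta G\|_{\rm HS}^2=\mathbb E\|G\Theta\|_{\rm HS}^2\le\frac C{|k_0|}+\frac{C\ell\theta}{1+\theta^2k_0^2}.$$
So the sum in (5.6) contributes to $\chi_\nu$ a term whose $L^1(\Omega)$ norm is at most
$$CK\sum_{k_0}\Big(\frac1{k_0^2}+\frac{\ell\theta}{|k_0|(1+\theta^2k_0^2)}\Big)\le\frac CK+C\ell\theta\,(1+|\log\theta|),$$
with $C$ independent of $K$.

**The main term.** It remains to evaluate $\operatorname{Tr}(OBg'(\mathsf h))$. Apply Lemma 5.1(a) to $g'$, then (5.3) and (5.4), and then Lemma 5.1(b) under the $p$-integral. The last step is allowed because $ipv^{\nu+1}/(a+ipv)$ vanishes at $v=0$ and is bounded uniformly in $p$. Since $\int g'=-1$, the limit is
$$\sum_j\frac{v_j^{\,\nu}}{2\pi|v_j|}\int\phi(r,0)\int\hat V(p)e^{ipr}\frac{ipv_j}{a+ipv_j}\,dp\,dr=\chi^*_\nu(a).$$
Thus $\limsup_{\theta\to0}\mathbb E|\chi_\nu-\chi^*_\nu(a)|\le C/K$, and $K$ is arbitrary. The limit $a\to0$ follows from (3.5) and (3.1). ∎

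### 5.4 Proof of Theorem 3.3(ii)

Let $O=O_1$, and let $m(dE,dE')=\operatorname{Tr}(P_{dE}\,O\,P_{dE'}V)$. This is a joint spectral measure for left and right multiplication by $H$ on Hilbert–Schmidt operators. Its total variation is at most $\|O\|_{\rm HS}\|V\|_{\rm HS}\le C\ell^{1/2}\theta^{-3/2}$. By (2.5),
$$\chi_1(0,\eta,\theta,\ell)=\theta\int\frac{1(E\le\mu)-1(E'\le\mu)}{E'-E-i\eta}\,m(dE,dE').\tag{5.7}$$
The modulus of the numerator has integral $|E'-E|$ over $\mu$. By Tonelli's theorem and dominated convergence, the limit $\eta\to0$ exists for almost every $\mu$.

Let $I'$ be a compact interval in the interior of $I$, and let $\eta=a\theta$. Suppose that $\mu\in I'$ separates $E$ from $E'$, and that one of them lies outside $I$. Then $|E'-E|\ge c$. Therefore
$$\int_{I'}\big|\chi_1(0,0^+,\theta,\ell)-\chi_1(0,\eta,\theta,\ell)\big|\,d\mu\le\theta\int_{I\times I}\frac{\eta\,d|m|}{|E'-E-i\eta|}+Ca\sqrt{\ell\theta}.\tag{5.8}$$
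Let $\mathcal A(A)=\eta\int_{-\infty}^0e^{\eta t}P_IA(t)P_I\,dt$. By the Cauchy–Schwarz inequality and (2.1), the first term on the right is at most
$$\theta\,\|\mathcal A(O)\|_{\rm HS}\|VP_I\|_{\rm HS}\le C\sqrt\theta\,\|\mathcal A(O)\|_{\rm HS}.$$

Compare $O$ with $O_\infty=\sum_n\phi(\theta n,0)J_n$. By (2.1),
$$\|(O-O_\infty)P_I\|_{\rm HS}\le C\ell^{-1}\theta^{-1/2},\qquad\operatorname{Tr}|\mathcal A(O_\infty)|\le C/\theta.$$
Moreover $O_\infty=i[H,\Lambda]$, where $\Lambda=\sum_n\phi(\theta n,0)1(X_1>n)$ has norm at most $C/\theta$. An integration by parts in $t$ gives $\|\mathcal A(O_\infty)\|\le2\eta\|\Lambda\|\le Ca$. Hence $\|\mathcal A(O_\infty)\|_{\rm HS}^2\le Ca/\theta$.

So the left side of (5.8) is at most $C(\sqrt a+\ell^{-1}+a\sqrt{\ell\theta})$, for every $\omega$. Combine this with part (i) at almost every $\mu\in I'$, and then let $a\to0$. Exhausting $\Delta$ by such intervals proves the claim. ∎

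## 6. One edge mode: proof of Theorem 3.5

By reflecting $x_1$, we may assume $v_0>0$. Let $\mathfrak h$ be the Hilbert space of one column, and let $\psi_n\in\mathfrak h$ denote the columns of $\psi$. Let $\mathfrak h_{\pm c}$ be the spaces with norms $\|e^{\pm cX_2}\cdot\|$. By the Combes–Thomas argument [AW], the eigenvector $\xi$ belongs to $\mathfrak h_c$ for small $c$.

### 6.1 Construction of the edge mode

We look for a solution of $H\psi=z\psi$ of the form
$$\psi_n=e^{i\Phi_n}(\xi+u_n),\qquad\Phi_0=0,\qquad\Phi_{n+1}-\Phi_n=k_F+\kappa_n.$$
The equations are $F(\kappa,u)=0$, where
$$F_n=\Big(\langle\xi,u_n\rangle,\ e^{-i\Phi_n}\big((H-z)\psi\big)_n\Big).$$
Only the increments $\kappa_{n-1},\kappa_n$ of the phase enter $F_n$. So $F$ is an analytic map of $\ell^\infty(\mathbb Z;\mathbb C\oplus\mathfrak h_c)$ into itself. It is also analytic in $z$, and in $\lambda W$ viewed as an element of the complex Banach space of local operators. It vanishes at $\kappa=0$, $u=0$, $z=\mu$, $\lambda=0$.

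At this point the derivative $DF$ is a convolution, with symbol
$$(\kappa',u')\mapsto\Big(\langle\xi,u'\rangle,\ \big(\hat H_0(k_F+k)-\mu\big)\Big(u'+\frac{i\kappa'}{e^{ik}-1}\xi\Big)\Big).$$
For $k\ne0$ the symbol is invertible, because $\hat H_0(k_F+k)-\mu$ is. The singularity at $k=0$ is removable, and there the second component is
$$(\hat H_0(k_F)-\mu)u'+\kappa'\,\partial_k\hat H_0(k_F)\xi.$$
Since $v_0\ne0$ and $\mu$ is simple and isolated, the symbol is invertible at $k=0$ as well.

Invertibility persists for $|\operatorname{Im}k|\le2c$, and after conjugation by $e^{\pm cX_2}$, if $c$ is small. Thus $DF$ has a bounded inverse on $\ell^\infty(\mathbb Z;\mathbb C\oplus\mathfrak h_{\pm c})$. The same holds with an additional weight $e^{c|n-m|}$, uniformly in $m$.

The implicit function theorem now gives a unique small solution for $|z-\mu|<r_0$ and $|\lambda|<\lambda_0$. It is analytic in $z$ and $\lambda W$, and we call it $\psi^z$. Decreasing $r_0$ and $\lambda_0$, we may assume that $|\kappa_n|\le c/4$. By a Neumann series, we may also assume that $DF$ at the solution is invertible in all the spaces above.

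We have $\langle\psi^z,J_n\psi^z\rangle=|e^{i\Phi_n}|^2(v_0+O(r_0+\lambda_0))$. By (2.2), its increment in $n$ is $-2\operatorname{Im}z\,\|\psi^z_n\|^2$. Hence
$$|e^{i(\Phi_n-\Phi_m)}|\le Ce^{-c'|\operatorname{Im}z||n-m|}\qquad\text{if }(n-m)\operatorname{Im}z\ge0.\tag{6.1}$$
Also by (2.2), $\mathcal W(z)=\langle\psi^{\bar z},J_n\psi^z\rangle$ does not depend on $n$. It is analytic in $z$ and close to $v_0$. Evaluating it at $n=y_1$ gives
$$\Gamma(z;x,y):=\frac{\psi^z(x)\overline{\psi^{\bar z}(y)}}{\mathcal W(z)}=e^{i(\Phi_{x_1}(z)-\Phi_{y_1}(z))}A(z;x,y),\tag{6.2}$$
with $A$ analytic and $|A|\le Ce^{-c(x_2+y_2)}$.

The function $\psi=\psi^\mu/\sqrt{\mathcal W(\mu)}$ has the first three properties in the theorem, by (6.1) at real $z$. Now apply (2.2) to $\psi^\mu$ and $\partial_z\psi^z|_{z=\mu}$, and use
$$\langle\psi^\mu,J_n\partial_z\psi^z\rangle\big|_{z=\mu}=i\mathcal W(\mu)\,\partial_z\Phi_n(\mu)+O(1).$$
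Summing over the columns between $m$ and $n$ gives
$$\partial_z(\Phi_n-\Phi_m)(\mu)=\mathfrak t(n)-\mathfrak t(m)+O(1).\tag{6.3}$$

### 6.2 The resolvent

**Lemma 6.1.** Let $G(z)=(H-z)^{-1}$. For $|z-\mu|<r_0$,
$$G(z;x,y)=G_{\rm reg}(z;x,y)+\begin{cases}\ \ i\,1(x_1>y_1)\,\Gamma(z;x,y),&\operatorname{Im}z>0,\\-i\,1(x_1\le y_1)\,\Gamma(z;x,y),&\operatorname{Im}z<0.\end{cases}$$
Here $G_{\rm reg}$ is analytic in the whole disc, and $|G_{\rm reg}(z;x,y)|\le Ce^{-c'\|\vec x-\vec y\|}$.

*Proof.* At the solution, the second component of $DF(\kappa',u')$ is
$$e^{-i\Phi}(H-z)\big(e^{i\Phi}u'+i\Phi'\psi^z\big),\qquad\Phi'_{n+1}-\Phi'_n=\kappa'_n.$$
Solve $DF(\kappa',u')=(0,\delta_y)$. By Section 6.1, for both signs,
$$|\kappa'_n|+\|e^{\pm cX_2}u'_n\|\le Ce^{-c|n-y_1|\pm cy_2}.$$
Choose $\Phi'_n=\sum_{m<n}\kappa'_m$. Then $\varphi=e^{-i\Phi_{y_1}}(e^{i\Phi}u'+i\Phi'\psi^z)$ solves $(H-z)\varphi=\delta_y$. It has the form
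$$\varphi=\beta\,1(x_1>y_1)\psi^z+G_{\rm reg}(z;\cdot,y),\qquad|G_{\rm reg}|\le Ce^{-\frac34c|x_1-y_1|-c|x_2-y_2|},$$
for a number $\beta$, with $G_{\rm reg}$ analytic.

Summing (2.2) for the pair $\psi^{\bar z},\varphi$ over all $n$ gives $\beta\,\mathcal W(z)=i\overline{\psi^{\bar z}(y)}$. By (6.1), $\varphi\in\ell^2$ if $\operatorname{Im}z>0$, and $\varphi-\beta\psi^z\in\ell^2$ if $\operatorname{Im}z<0$. These vectors are therefore $G(z)\delta_y$. ∎

In particular, the spectrum near $\mu$ is purely absolutely continuous, with bounded density $\Gamma(E;x,y)/2\pi$. This justifies the uses of Fubini's theorem below.

### 6.3 The two-point function

Let $\tau>0$ and $d=|x_1-y_1|$. Then
$$S(\tau;x,y)=\frac1{2\pi i}\oint e^{-\tau(z-\mu)}G(z;x,y)\,dz.$$
The contour runs clockwise around the spectrum above $\mu$. Near $\mu$ it consists of the two segments $\mu+[0,r_1]e^{\pm i\pi/4}$, with $r_1$ small. The rest stays away from the spectrum, in $\operatorname{Re}z\ge\mu+r_1/\sqrt2$.

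By the Combes–Thomas bound, the rest contributes $O(e^{-c'(\tau+\|\vec x-\vec y\|)})$. So does $G_{\rm reg}$ on the two segments, after deforming them to the chord joining their ends. We are left with
$$\frac1{2\pi}\int_0^{r_1e^{\pm i\pi/4}}e^{-\tau w}\,\Gamma(\mu+w;x,y)\,dw,$$
with the upper sign if $x_1>y_1$ and the lower sign otherwise.

Put $t=\mathfrak t(x_1)-\mathfrak t(y_1)$. It has the sign of $x_1-y_1$, and $|t|$ is comparable to $d$. By (6.3) and Cauchy's estimate, the phase in (6.2) changes by $wt+O(|w|+d|w|^2)$ between $\mu$ and $\mu+w$. If $r_1$ is small, then on the segment
$$\big|\Gamma(\mu+w;x,y)-e^{iwt}\psi(x)\overline{\psi(y)}\big|\le C\big(|w|+d|w|^2\big)e^{-c'd|w|}e^{-c(x_2+y_2)}.$$
This error integrates to $O((\tau+d)^{-2})\,e^{-c(x_2+y_2)}$. The main term integrates to $\psi(x)\overline{\psi(y)}/(2\pi(\tau-it))$, up to an exponentially small tail.

For $\tau\le0$, use the contour around the spectrum below $\mu$, with segments at angles $\pm3\pi/4$. This proves (3.6).

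### 6.4 The static response

Formula (5.7) holds for both values of $\nu$. Its Wick-rotated form (cf. [AMP, CMP]) is
$$\chi_\nu(0,\eta,\theta,\ell)=-\theta\int\frac{dk_0}{2\pi}\operatorname{Tr}\big(O_\nu\,G(\mu+ik_0+i\eta)\,V\,G(\mu+ik_0)\big).$$
This follows from partial fractions and $\text{p.v.}\!\int(q-ik_0)^{-1}dk_0=\pi\operatorname{sgn}q$. By Lemma 6.1 and (6.1), $|G(\mu+ik_0;x,y)|\le C/(1+|k_0|)$. So we may set $\eta=0$, by dominated convergence.

Let $O_\nu(y',y)\ne0$. The singular part of $G$ propagates in one direction only. Hence Lemma 6.1, and the Combes–Thomas bound for $|k_0|\ge r_0/2$, give
$$|G(\mu+ik_0;y,x)\,G(\mu+ik_0;x,y')|\le\frac{Ce^{-c'\|\vec x-\vec y\|}}{1+k_0^2}.$$
We may therefore replace $V(\theta\vec x)$ by $V(\theta\vec y)$, at a total cost $O(\ell\theta)$. The sum over $x$ then gives $G^2=\partial_zG$, and
$$-\int\frac{dk_0}{2\pi}\,\partial_zG(\mu+ik_0;y,y')=\frac{G(\mu+i0;y,y')-G(\mu-i0;y,y')}{2\pi i}=\frac{\psi(y)\overline{\psi(y')}}{2\pi}.$$
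Thus $\chi_\nu(0,0^+,\theta,\ell)=\frac\theta{2\pi}\langle\psi,O_\nu V\psi\rangle+O(\ell\theta)$. Since $\psi$ decays in $x_2$, we may evaluate the test functions at $x_2=0$, at a cost $O(\theta+\ell^{-1})$. Using $\langle\psi,J_n\psi\rangle=1$, we obtain (3.7). The limit of $\chi_0$ when $\mathfrak t(n)/n\to1/v$ follows by summation by parts.

The phase $\Phi_n$ cancels in $\|\Pi_n\psi\|^2=\|\psi^\mu_n\|^2/\langle\psi^\mu,J_n\psi^\mu\rangle$. By uniqueness in the implicit function theorem, $\kappa_n$, $u_n$ and $\|\Pi_n\psi\|^2$ are therefore fixed continuous functions of the $n$-th translate of $W$.

If $W$ is almost periodic, meaning that its translates are precompact in norm, then $\|\Pi_n\psi\|^2$ is almost periodic and has a mean. If $W$ is covariant, the solution is a limit of measurable fixed-point iterates, and Birkhoff's theorem applies. This proves Theorem 3.5. ∎

Finally we justify Remark 3.6. Let $W$ be multiplication by $\varphi(\vartheta+\alpha x_1,x_2)$, with $\varphi$ periodic and analytic in its first argument, uniformly in $x_2$. Then $\kappa_n$, $u_n$ and $\|\Pi_n\psi\|^2$ are analytic periodic functions of $\vartheta+n\alpha$. For Diophantine $\alpha/2\pi$, each such function equals its mean plus $h(\cdot+\alpha)-h(\cdot)$, with $h$ analytic.

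Applied to $\kappa_n$, this gives $\psi(x)=e^{ik_F(\lambda)x_1}Z(x)$, where $k_F(\lambda)$ is real by (6.1). Applied to $\|\Pi_n\psi\|^2$, it gives $\mathfrak t(n)=n/v+O(1)$. The $O(1)$ term is absorbed in the right side of (3.6).

## Appendix A. Commutators on the singular subspace

The following fact is classical, cf. [CP, Vo]. We include the short proof.

**Lemma A.1.** Let $H$ be a bounded self-adjoint operator with purely singular spectrum on a separable Hilbert space. If $A$ is bounded and $[H,A]$ is trace class, then $\operatorname{Tr}[H,A]=0$.

*Proof.* It suffices to find finite-rank projections $F_n\to1$ strongly with $\operatorname{Tr}|[H,F_n]|\to0$. Then
$$\operatorname{Tr}[H,A]=\lim_n\operatorname{Tr}\big(F_n[H,A]\big)=\lim_n\operatorname{Tr}\big([F_n,H]A\big)=0.$$

Consider a cyclic subspace $L^2(\sigma)$. Since $\sigma$ is singular, there are finitely many disjoint intervals of total length at most $n^{-2}$ that carry all of its mass except $1/n$. Project on the span of their indicator functions. These projections converge to $1$ on continuous functions, hence strongly. Each interval contributes at most twice its length to the trace norm of the commutator with $H$.

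Decompose the space into cyclic subspaces, and let $F_n$ be the sum of these projections over the first $n$ of them. Then $\operatorname{Tr}|[H,F_n]|\le2/n$. ∎
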